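\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{The Weyl law for the volume spectrum on Riemannian manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Weyl law for the volume spectrum from compact manifolds to manifolds of finite volume. The law holds under an integral condition on the Ricci curvature. In every dimension, this condition is satisfied by the complete manifolds of finite volume whose Ricci curvature is bounded below, or merely has negative part in $L^2$. The main step is a width--volume inequality with an integral curvature term, which is new also for closed manifolds. An example shows that the power of the curvature scale in our condition is optimal.

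\medskip
{\bf R\'esum\'e:} Nous \'etendons la loi de Weyl pour le spectre de volume aux vari\'et\'es de volume fini, sous une condition int\'egrale sur la courbure de Ricci. Dans le cas complet, il suffit que la partie n\'egative de cette courbure soit de carr\'e int\'egrable. La preuve repose sur une nouvelle in\'egalit\'e entre largeurs et volume. Un exemple montre que la puissance de l'\'echelle de courbure qui figure dans notre condition est optimale.
\end{abstract}

\tableofcontents

\section{Introduction}

The volume spectrum of a Riemannian manifold is a sequence $\omega_1\le\omega_2\le\dots$ of min-max values of the area functional. Gromov introduced it as a nonlinear counterpart of the spectrum of the Laplacian, and conjectured that it obeys a Weyl law \cite{G1,G2}. Liokumovich, Marques and Neves proved the conjecture for compact manifolds \cite{LMN}, and their theorem led to the generic density and equidistribution of minimal hypersurfaces \cite{IMN,MNS}.

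The law involves only the volume, so it is natural to ask which non-compact manifolds of finite volume satisfy it. Min-max methods are effective on such manifolds \cite{CL,S2}. However, Song pointed out, with an informal justification, that many of them violate the law even though all their widths are finite \cite{S2}. To our knowledge no curvature condition was known to ensure its validity. Here we give such a condition.

\medskip

Let us fix the setting. Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $n\ge2$ without boundary. We write $|E|$ for the volume of a set $E$, and $P(E;U)$ for its perimeter inside an open set $U$. A \emph{domain} is a compact connected $n$-dimensional submanifold $\Omega\subset M$ with smooth, possibly empty, boundary.

\begin{defi}\label{def:sweep}
Let $X$ be a finite cubical complex, and let $\tilde X\to X$ be a double cover with involution $a\mapsto-a$. Assume that the $p$-th cup power of its class in $H^1(X;\Z_2)$ is nonzero. A family $\{E_a\}_{a\in\tilde X}$ of sets of finite perimeter in $U=\mathring\Omega$ is a \emph{$p$-sweepout} of the domain $\Omega$ if
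\begin{enumerate}
\item[(i)] $a\mapsto\one_{E_a}$ is continuous in $L^1(U)$;
\item[(ii)] $E_{-a}=U\setminus E_a$ up to a null set;
\item[(iii)] $\sup_{a,y}P(E_a;U\cap B(y,\rho))\to0$ as $\rho\to0$.
\end{enumerate}
The \emph{$p$-width} $\omega_p(\Omega)$ is the infimum of $\sup_aP(E_a;U)$ over all $p$-sweepouts.
\end{defi}

This is the definition of \cite{LMN}, written through the usual two-to-one correspondence between sets of finite perimeter and null-homologous relative cycles mod $2$ (see \cite{MN2}). A sweepout restricts to a sweepout of any smaller domain, so $\omega_p$ is monotone under inclusion. As in \cite{S1}, we set
$$
\omega_p(M):=\sup\{\omega_p(\Omega)\,:\,\Omega\subset M\text{ is a domain}\}.
$$
The compact theory is summarized by the following result \cite[Theorem 1.1]{LMN}. For cycles of higher codimension, again on compact manifolds, see \cite{GuL,W}.

\begin{thm}\label{thm:LMN}
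There is a constant $\alpha_n>0$ such that every compact connected Riemannian $n$-manifold $M$, with or without boundary, satisfies
\begin{equation}\label{eq:weyl}
\lim_{p\to\infty}p^{-1/n}\,\omega_p(M)=\alpha_n\,|M|^{(n-1)/n}.
\end{equation}
\end{thm}

The difficulty in the non-compact case is that a region of small volume can have very large width \cite{PS}. The ends must therefore be controlled by something other than their volume. We use the negative part of the Ricci curvature,
$$
\kappa(x):=\max\Bigl\{0,\ -\min_{v\in T_xM,\ |v|=1}\Ric(v,v)\Bigr\},
$$
measured at a length scale that may vary from point to point.

\begin{defi}
A \emph{scale function} is a $1$-Lipschitz function $\ell:M\to(0,\infty)$ such that the closed balls $\overline B(x,\ell(x))$ are compact. We set
$$
\A(\ell):=\int_M\bigl(\ell^{-1}+\ell^3\kappa^2\bigr)\,d\vol .
$$
\end{defi}

The condition on the balls is automatic when $M$ is complete. The quantity $\A(\ell)$ has the dimension of an area. Our main result is the following.

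\begin{thm}\label{thm:main}
Let $(M,g)$ have finite volume, and assume that it admits a scale function $\ell$ with $\A(\ell)<\infty$. Then the Weyl law \eqref{eq:weyl} holds. Moreover, for a constant $C_n$ depending only on $n$,
\begin{equation}\label{eq:width}
\omega_p(M)\le C_n\Bigl(|M|^{(n-1)/n}\,p^{1/n}+\A(\ell)\Bigr)\qquad\forall\,p\ge1 .
\end{equation}
\end{thm}

Nothing is assumed on the topology of $M$, on the number of its ends, or on the way they collapse. Taking $\ell$ constant and optimizing its value, we get:

\begin{cor}\label{cor:L2}
Let $(M,g)$ be complete and of finite volume, with $\kappa\in L^2(M)$. Then \eqref{eq:weyl} holds, and
\begin{equation}\label{eq:L2}
\omega_p(M)\le C_n\biggl(|M|^{(n-1)/n}\,p^{1/n}+|M|^{3/4}\Bigl(\int_M\kappa^2\,d\vol\Bigr)^{1/4}\biggr).
\end{equation}
In particular, \eqref{eq:weyl} holds on every complete manifold of finite volume whose Ricci curvature is bounded below.
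\end{cor}

This covers all complete locally symmetric manifolds of finite volume. Among them are the hyperbolic manifolds with cusps, on which the Laplacian has continuous spectrum.

Let us compare \eqref{eq:L2} with the known bounds on closed manifolds. The growth rate $p^{1/n}$ is due to Gromov \cite{G1} and Guth \cite{Gu}. On surfaces, Balacheff and Sabourau \cite{BS} and Liokumovich \cite{Li} bounded the widths in terms of the area and the genus. In higher dimension, the bounds of Glynn-Adey and Liokumovich \cite{GAL} and of Sabourau \cite{Sa} use a pointwise lower bound on the Ricci curvature of some metric in the conformal class. Estimate \eqref{eq:L2} uses only an integral of $\kappa$, with an exponent independent of the dimension and with no smallness assumption. For $n\ge4$, H\"older's inequality turns it into
$$
\omega_p(M)\le C_n\,|M|^{(n-1)/n}\Bigl(p+\int_M\kappa^{n/2}\,d\vol\Bigr)^{1/n},
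$$
where the scale invariant integral plays the role of the genus. If $M$ is closed and $3\le n\le7$, Almgren--Pitts theory gives a closed embedded minimal hypersurface of area at most $\omega_1(M)$ (see \cite{MN1}). Hence the least area of such a hypersurface is bounded in terms of $|M|$ and $\int\kappa^2$ alone.

\medskip

A variable scale allows a much faster growth of the curvature.

\begin{cor}\label{cor:radial}
Let $(M,g)$ be complete, let $x_0\in M$, and let $K:[0,\infty)\to[1,\infty)$ be nondecreasing. Assume that $\Ric_x\ge-K\bigl(d(x,x_0)\bigr)^2$ for all $x$, and that
$$
\int_MK\bigl(d(x,x_0)+1\bigr)\,d\vol(x)<\infty .
$$
Then \eqref{eq:weyl} holds.
\end{cor}

To see this, take $\ell(x):=\inf_y\{d(x,y)+1/K(d(y,x_0))\}$. This function is $1$-Lipschitz and satisfies $\kappa\le\ell^{-2}$ and $\ell(x)^{-1}\le K(d(x,x_0)+1)$.

Whenever $\kappa\le\ell^{-2}$, the condition $\A(\ell)<\infty$ reduces to $\ell^{-1}\in L^1(M)$. Our last result shows that no smaller power of $\ell^{-1}$ is enough.

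\begin{thm}\label{thm:counter}
For every $n\ge2$ there are a complete Riemannian $n$-manifold $M$ of finite volume and a scale function $\ell$ with $\kappa\le\ell^{-2}$ such that
$$
\int_M\bigl(\ell^{-s}+\kappa^s\bigr)\,d\vol<\infty\qquad\forall\,s\in(0,1),
$$
while $c\,p\le\omega_p(M)\le C\,p$ for all $p\ge1$, with positive constants $c,C$.
\end{thm}

In particular, $L^2$ cannot be replaced in Corollary \ref{cor:L2} by $L^s$ with $s<1$. We do not decide here what happens for $1\le s<2$.

Volume comparison and pointwise heat kernel estimates under integral curvature bounds need an exponent larger than $n/2$, or a Kato condition \cite{PW,ZZ,Ca}. We use instead the computation of Li and Yau \cite{LY} integrated over the pole of the heat kernel, which gives a closed differential inequality. We then cut the manifold along level sets of the kernel, chosen by the randomized rounding of Kleinberg and Tardos \cite{KT}. Building sweepouts by repeated subdivision goes back to \cite{BS,GAL,Sa}, and the use of polynomials, with cancellation along the cuts, to Guth \cite{Gu}.

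Section \ref{sec:local} contains the analytic part of the proof of Theorem \ref{thm:main}, at a fixed scale. In Section \ref{sec:global} we construct the sweepouts and complete that proof. Section \ref{sec:counter} is devoted to the example.

\section{Proof of Theorem \ref{thm:main}: the estimate at a fixed scale}\label{sec:local}

In this section and in the next one, $C$ denotes constants that depend only on $n$. A \emph{decomposition} of an open set $U$ is a finite family of disjoint open subsets of $U$, called \emph{pieces}, whose complement $\Gamma$ in $U$ has finite $\HH$-measure. We call $\Gamma$ the \emph{wall}. For a set $A$ we write $A_\rho:=\{x:d(x,A)\le\rho\}$.

We shall prove that any open set can be cut into pieces of volume at most $Cr^n$ at the Euclidean cost, up to an error that is additive over disjoint sets.

\begin{prop}\label{prop:cut}
Let $A\subset M$ be compact, let $L>0$ be such that $A_{3L}$ is compact, and set
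$$
\K:=\int_{A_{3L}}\bigl(L^{-1}+L^3\kappa^2\bigr).
$$
For every $r\in(0,L]$ there is a function $e_r\ge0$ on $A$, with
\begin{equation}\label{eq:er}
\int_Ae_r\le C\,(r/L)^{1/2}\,\K,
\end{equation}
such that every open set $U\subset A$ has a decomposition $U_0,U_1,\dots,U_N$, with wall $\Gamma$, satisfying
\begin{equation}\label{eq:cut}
\HH(\Gamma)\le\frac{C|U|}r+\int_Ue_r,\qquad |U_0|\le r\int_Ue_r,\qquad |U_i|\le Cr^n\quad(i\ge1).
\end{equation}
\end{prop}

We refer to $U_0$, which may be empty, as the \emph{remainder}.

\subsection{Reduction to a closed manifold}

The statement is invariant under scaling, so we assume $L=1$. Then $\K=\int_{A_3}(1+\kappa^2)\ge|A_3|$. Take a domain that contains $A_3$ in its interior, double it, and extend $g$ from a neighborhood of $A_3$ to a smooth metric on the double. We obtain a closed connected manifold $\hat M$ in which the sets $A_\rho$, $\rho\le3$, are unchanged. The extension will not enter the final constants.

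Let $u(x,y,t)$ be the heat kernel of $\hat M$. It is smooth, positive and symmetric in $(x,y)$, and it has integral one in each variable. All space derivatives below are taken in $x$. We set
$$
f:=-\log u,\qquad q:=u\Bigl(\Delta f-\frac n{2t}\Bigr)=\frac{|\nabla u|^2}u-\Delta u-\frac n{2t}\,u,
$$
$$
\tau(x,t):=\int_{\hat M}\frac{|\nabla u|^2}u\,dy,\qquad z(x,t):=\int_{\hat M}q_+\,dy .
$$
When $\Ric\ge0$ the Li--Yau inequality says that $q\le0$, so $z$ measures the failure of that inequality. Since $\int\Delta u\,dy=0$, we have $\tau=\int u\,\Delta f\,dy$, and therefore
\begin{equation}\label{eq:tau}
\tau\le z+\frac n{2t}.
\end{equation}

\subsection{The averaged Li--Yau inequality}

\begin{lem}\label{lem:LY}
For $0<t\le1$ we have $\int_{A_2}z(x,t)\,dx\le C\K$.
\end{lem}

\begin{proof}
Bochner's formula gives
$$
(\partial_t-\Delta)\frac{|\nabla u|^2}u=-2u\Bigl(|\nabla^2f|^2+\Ric(\nabla f,\nabla f)\Bigr).
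$$
The function $\Delta u$ solves the heat equation, and $|\nabla^2f|^2\ge\frac1n\bigl(\frac qu+\frac n{2t}\bigr)^2$. The terms in $u/t^2$ cancel, and we get
$$
(\partial_t-\Delta)q\le-\frac2n\,\frac{q^2}u-\frac2t\,q+2\kappa\,\frac{|\nabla u|^2}u .
$$
By Kato's inequality the same holds, in the sense of distributions, with $q_+$ in place of $q$. We integrate in $y$. By Cauchy--Schwarz $\int q_+^2/u\,dy\ge z^2$, and by \eqref{eq:tau}
$$
2\kappa\tau\le2\kappa z+\frac{n\kappa}t\le\frac{z^2}n+n\kappa^2+\frac{n\kappa}t .
$$
Thus the locally Lipschitz function $z$ satisfies, weakly on $\hat M\times(0,1)$,
\begin{equation}\label{eq:logistic}
(\partial_t-\Delta)z\le-\frac{z^2}n-\frac2t\,z+\frac Ct\,(1+\kappa^2).
\end{equation}

We localize \eqref{eq:logistic} with a bounded test function, so that the exponent of $\kappa$ does not increase. Let
$$
\theta(z):=2-(1+z)^{-1/2},\qquad\Theta(z):=\int_0^z\theta .
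$$
Then $1\le\theta\le2$, $z\le\Theta\le z\theta$, and $\theta^2/\theta'\le8(1+z)^{3/2}$. Let $\chi:\hat M\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $A_2$ and to $0$ outside $A_3$, and set $Y(t):=\int\chi^8\Theta(z)$. Testing \eqref{eq:logistic} with $\chi^8\theta(z)$ we find, for almost every $t$,
$$
Y'+\frac2t\,Y\le\int\Bigl(-\chi^8\theta'|\nabla z|^2+8\chi^7\theta|\nabla z|-\frac1n\chi^8z^2\Bigr)+\frac{C\K}t .
$$
Since $\chi^6z^{3/2}=(\chi^8z^2)^{3/4}$, Young's inequality yields
$$
-\chi^8\theta'|\nabla z|^2+8\chi^7\theta|\nabla z|\le128\,\chi^6(1+z)^{3/2}\le\frac1n\chi^8z^2+C\,\one_{A_3}.
$$
Hence $(t^2Y)'\le Ct\,\K$.

It remains to check that $t^2Y(t)\to0$ as $t\to0$. The classical Li--Yau inequality on the closed manifold $\hat M$ \cite{LY} states that $|\nabla f|^2+2\partial_tf\le\hat C/t$ for $t\le1$, where $\hat C$ depends on $\hat M$. As $\partial_tf=\Delta f-|\nabla f|^2$, this reads
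$$
2\Delta f\le|\nabla f|^2+\hat C/t .
$$
Integration against $u\,dy$ gives first $\tau\le\hat C/t$ and then $z\le\hat C/t$. So $t^2Y\to0$, and we conclude that $Y\le C\K$.
\end{proof}

\subsection{Lower bound for the heat kernel}

We now deduce that, for most poles, a definite part of the heat lies where the kernel is at least of Euclidean size.

\begin{lem}\label{lem:lower}
There is $c_0=c_0(n)>0$ such that, for $0<t\le1$, the function
$$
m(x):=\int_{\hat M}\bigl(u(x,y,t)-c_0t^{-n/2}\bigr)_+\,dy
$$
is at least $1/4$ on $A\setminus B_t$, where $B_t\subset A$ and $|B_t|\le Ct\,\K$.
\end{lem}

\begin{proof}
Fix $R=R(n)$ so that the Euclidean heat kernel gives mass $7/8$ to the ball of radius $2R\sqrt t$. Let $\Psi$ be a smooth function with $-1\le\Psi'\le0$, equal to $1$ on $(-\infty,R^2+1]$ and to $0$ on $[R^2+3,\infty)$. With $F:=f-\frac n2\log(4\pi t)$ we have
$$
u\,\partial_tF=q-u|\nabla f|^2=q+\langle\nabla F,\nabla u\rangle,
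$$
and so
\begin{equation}\label{eq:identity}
\partial_t\bigl(u\,\Psi(F)\bigr)=\Psi'(F)\,q+{\rm div}\bigl(\Psi(F)\nabla u\bigr).
\end{equation}
Let $\eta:\hat M\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $A_1$ and to $0$ outside $A_2$. For $y\in A$ put
$$
W(y,t):=\int\eta\,u\,\Psi(F)\,dx .
$$
As $t\to0$ we have $(4\pi t)^{n/2}e^{d(x,y)^2/4t}u\to1$, uniformly for $d(x,y)\le2R\sqrt t$. Hence $\liminf_{t\to0}W(y,t)\ge7/8$, and \eqref{eq:identity} gives
$$
W(y,t)\ge\frac78-\zeta(y),\qquad
\zeta(y):=\int_0^t\biggl(\int_{A_2}q_+\,dx+\int_{A_2\setminus A_1}|\nabla u|\,dx\biggr)ds,
$$
where the integrands are evaluated at time $s$.

We integrate $\zeta$ over $y\in A$. By Lemma \ref{lem:LY}, the first term contributes at most $Ct\,\K$. For the second we use the Davies--Gaffney inequality \cite{Da}, valid on every complete manifold:
$$
\int_E\int_{E'}u(x,y,s)\,dx\,dy\le\sqrt{|E|\,|E'|}\;e^{-d(E,E')^2/4s}.
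$$
Together with Cauchy--Schwarz, \eqref{eq:tau} and Lemma \ref{lem:LY}, it implies
$$
\int_A\int_{A_2\setminus A_1}|\nabla u|\,dx\,dy
\le\Bigl(\int_{A_2}\tau\Bigr)^{1/2}\bigl(\K\,e^{-1/4s}\bigr)^{1/2}
\le C\K\,s^{-1/2}e^{-1/8s}\le C\K .
$$
Therefore $\int_A\zeta\le Ct\,\K$, and the set $B_t:=\{y\in A:\zeta(y)>3/8\}$ has volume at most $Ct\,\K$.

For $y\in A\setminus B_t$ we have $W(y,t)\ge1/2$. So at least half of the mass of $u(\cdot,y,t)$ lies in the set $\{F\le R^2+3\}$. Let $c_0:=\frac12e^{-R^2-3}(4\pi)^{-n/2}$. On that set $u-c_0t^{-n/2}\ge u/2$, and the symmetry of $u$ gives $m(y)\ge1/4$.
\end{proof}

\subsection{Averaging argument: proof of Proposition \ref{prop:cut}}

Fix $t:=r^2$ and $s_0:=c_0r^{-n}$. Choose $s_1>\max u(\cdot,\cdot,t)$ so large that $\Xi:=\hat M\times(s_0,s_1)$ has measure $Z\ge1$. To $\xi=(y,s)\in\Xi$ we associate the sets
$$
D_\xi:=\{x:u(x,y,t)>s\},\qquad S_\xi:=\{x:u(x,y,t)=s\}.
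$$
They have three properties. First, $|D_\xi|\le1/s_0\le Cr^n$, because $\int u\,dx=1$. Second, for each $x$ the set $\{\xi:x\in D_\xi\cup S_\xi\}$ has measure $m(x)$. Third, the coarea formula and Cauchy--Schwarz give, for every Borel function $\phi\ge0$,
\begin{equation}\label{eq:coarea}
\int_\Xi\int_{S_\xi}\phi\,d\HH\,d\xi\le\int\phi\int|\nabla u|\,dy\,dx\le\int\phi\,\sqrt\tau\,dx .
\end{equation}

Let $T:=8\log(e/r)$ and $N:=\lceil TZ\rceil$. Draw $\xi_1,\dots,\xi_N$ independently and uniformly from $\Xi$, and define the open sets
$$
G_i:=U\setminus\bigcup_{j\le i}\bigl(D_{\xi_j}\cup S_{\xi_j}\bigr),\qquad
U_i:=G_{i-1}\cap D_{\xi_i}\quad(1\le i\le N),\qquad U_0:=G_N .
$$
The sets $U_0,\dots,U_N$ are disjoint, their complement in $U$ is $\Gamma=\bigcup_i(G_{i-1}\cap S_{\xi_i})$, and $|U_i|\le Cr^n$ for $i\ge1$.

A point $x\in U$ belongs to $G_i$ with probability $(1-m(x)/Z)^i$. By Lemma \ref{lem:lower},
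$$
\Ex\,|U_0|\le\int_Ue^{-Tm}\le r^2|U|+|U\cap B_t| .
$$
Since $\xi_i$ is independent of $G_{i-1}$, inequality \eqref{eq:coarea} gives
$$
\Ex\,\HH(\Gamma)\le\int_U\frac{\sqrt\tau}Z\sum_{i=0}^{N-1}\Bigl(1-\frac mZ\Bigr)^i
\le4\int_{U\setminus B_t}\sqrt\tau+(T+1)\int_{U\cap B_t}\sqrt\tau .
$$
Moreover $\sqrt\tau\le r^{-1}+r\tau\le C/r+rz$, by \eqref{eq:tau}.

By Markov's inequality, with positive probability $|U_0|$ and $\HH(\Gamma)$ are both at most three times their expectations. For such a choice of the $\xi_i$, the bounds \eqref{eq:cut} hold with
$$
e_r:=C(T+1)\bigl(r+r\,z(\cdot,r^2)+r^{-1}\one_{B_{r^2}}\bigr).
$$
This function does not depend on $U$, and Lemmas \ref{lem:LY} and \ref{lem:lower} give
$$
\int_Ae_r\le Cr\log(e/r)\,\K\le Cr^{1/2}\K .
$$
The proposition is proved. \qed

\section{Proof of Theorem \ref{thm:main}: the global estimate}\label{sec:global}

Let $U\subset M$ be open and relatively compact. By an \emph{odd family} on $U$ we mean a family $\{E_a\}_{a\in\Sp^p}$ of subsets of $U$ with properties (i)--(iii) of Definition \ref{def:sweep}. An odd family on the interior of a domain is a $p$-sweepout, with $X=\mathbb{RP}^p$. Hence \eqref{eq:width} is a special case of the next statement, which we shall also apply to the ends of $M$.

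\begin{thm}\label{thm:odd}
Let $\ell$ be a scale function on $M$ with $\A(\ell)<\infty$. For every nonempty, relatively compact open set $U\subset M$ and every $p\ge1$ there is an odd family on $U$ with
$$
\sup_{a\in\Sp^p}P(E_a;U)\le C\Bigl(|U|^{(n-1)/n}\,p^{1/n}+\A(\ell)\Bigr).
$$
\end{thm}

\subsection{From decompositions to sweepouts}

We shall use a standard fact. If $h$ is a smooth function with nondegenerate critical points, defined near a compact set $Q$, then
\begin{equation}\label{eq:morse}
\HH\bigl(Q\cap\{h=s\}\cap B(y,\rho)\bigr)\le C_{h,Q}\,\rho^{n-1}\qquad\text{for all }s,\ y,\ \rho .
\end{equation}
Indeed, $Q$ is covered by finitely many charts in which the level sets of $h$ are hyperplanes or quadrics.

Suppose that we decompose $U$, then decompose some of its pieces, and so on, finitely many times. The nonempty sets obtained are the \emph{nodes} of a tree with root $U$. The nodes that have not been decomposed are its \emph{leaves}, and every other node has a wall.

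\begin{lem}\label{lem:tree}
Assume that such a tree has the following two properties.
\begin{enumerate}
\item[(a)] For any set of at most $p$ leaves, the walls of their ancestors, each counted once, have total area at most $w$.
\item[(b)] For each leaf $V$ there is a smooth function $h_V$ near $\overline V$, with nondegenerate critical points, whose level sets have area at most $w'$ inside $V$.
\end{enumerate}
Then there is an odd family on $U$ with $P(E_a;U)\le w+pw'$ for all $a$.
\end{lem}

\begin{proof}
Number the leaves $V_1,V_2,\dots$ so that the leaves below any node are consecutive. After an affine change we may assume that $h_{V_i}(V_i)\subset(i,i+1)$. Let $h$ be equal to $h_{V_i}$ on $V_i$; it is defined almost everywhere in $U$. For $a\in\Sp^p$ set
$$
Q_a(s):=a_0+a_1s+\dots+a_ps^p,\qquad E_a:=\{x\in U:Q_a(h(x))<0\}.
$$
The level sets of $h$ have zero volume. This gives (ii), and also (i) by dominated convergence.

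Fix $a$, and mark the leaf $V_i$ if $Q_a$ has a root in $[i,i+1)$. At most $p$ leaves are marked. If a node has no marked leaf below it, then $Q_a$ has constant sign on an interval containing the values of $h$ on that node. So $\one_{E_a}$ is almost everywhere constant on that node, which is an open set.

Follow a point of $U$ down the tree. It lies in the wall of an ancestor of a marked leaf, or in a node with no marked leaf below it, or in a marked leaf. Therefore the essential boundary of $E_a$ in $U$ is contained in the walls of the ancestors of the marked leaves, together with the sets $\{h=s\}$ for the at most $p$ roots $s$ of $Q_a$. By Federer's criterion \cite[4.5.11]{Fe}, $E_a$ has finite perimeter in $U$, and $P(E_a;U)\le w+pw'$.

Finally, the restriction of $\HH$ to the union of all the walls is a finite measure without atoms, supported in the compact set $\overline U$. Together with \eqref{eq:morse}, this gives (iii).
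\end{proof}

\subsection{Proof of Theorem \ref{thm:odd}}

Write $\A:=\A(\ell)$, and $r_j:=2^{-j}$ for $j\in\Z$. We build a tree in three steps.

\medskip\noindent
\emph{Step 1: layers on which $\ell$ is essentially constant.}
By the coarea formula there are values $\sigma_j\in(8r_j,16r_j)$ such that
$$
\HH\bigl(U\cap\{\ell=\sigma_j\}\bigr)\le\frac{|\{8r_j<\ell<16r_j\}|}{8r_j}\le2\int_{\{8r_j<\ell<16r_j\}}\ell^{-1}.
$$
Only finitely many of the \emph{layers} $U^j:=U\cap\{\sigma_{j+1}<\ell<\sigma_j\}$ are nonempty, and we discard the others. They form a decomposition of $U$ whose wall has area at most $2\A$.

Let $A^j$ be the closure of $U^j$. On it $4r_j\le\ell\le16r_j$. The closed $3r_j$-neighborhood of $A^j$ is covered by finitely many compact balls of radius $4r_j$, so it is compact. Thus Proposition \ref{prop:cut} applies to $A^j$ with $L=r_j$. Call $\K_j$ and $e^j_r$ the corresponding quantities. On the neighborhood just considered $r_j\le\ell\le19r_j$. Hence these neighborhoods have bounded overlap, and
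\begin{equation}\label{eq:sumK}
\sum_j\frac{|U^j|}{r_j}\le\sum_j\K_j\le C\A .
\end{equation}

\medskip\noindent
\emph{Step 2: subdivision at dyadic scales.}
Choose $i_0$ with $r_{i_0}\le(|U|/p)^{1/n}<2r_{i_0}$, and put $i(j):=\max\{j,i_0\}$. At stage $i(j)$ we decompose the layer $U^j$ by Proposition \ref{prop:cut}, with $r=r_{i(j)}$. At each later stage $i$ we decompose every current piece of this layer, remainders included, by the same proposition with $r=r_i$. We stop after a stage $I\ge\max_ji(j)$, to be chosen in Step 3.

Let
$$
\e_i:=\sum_{j:\ i(j)\le i}\int_{A^j}e^j_{r_i}.
$$
By \eqref{eq:er} and \eqref{eq:sumK},
\begin{equation}\label{eq:sume}
\sum_i\e_i\le C\sum_j\sum_{i\ge j}2^{-(i-j)/2}\,\K_j\le C\A .
\end{equation}
The sets decomposed at stage $i$ are disjoint. So, by \eqref{eq:cut}, the remainders produced at that stage have total volume at most $r_i\e_i$. It follows that any $p$ pieces produced at stage $i$ have total volume at most
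\begin{equation}\label{eq:active}
Cp\,r_i^n+r_i\e_i .
\end{equation}

Now take at most $p$ pieces produced at stage $I$, and add up the areas of the walls of their ancestors. The root contributes at most $2\A$. For the other ancestors we use the first bound in \eqref{eq:cut}. The integrals of the functions $e^j_{r_i}$ contribute at most $\sum_i\e_i$. The volume terms of the layers contribute at most
$$
C\sum_j\frac{|U^j|}{r_{i(j)}}\le\frac{C|U|}{r_{i_0}}+C\A .
$$
Among the remaining ancestors, at most $p$ are produced at each stage $i$, and they are decomposed at stage $i+1$. By \eqref{eq:active} and \eqref{eq:sume}, their volume terms contribute at most
$$
C\sum_{i\ge i_0}\frac{p\,r_i^n+r_i\e_i}{r_{i+1}}\le Cp\,r_{i_0}^{n-1}+C\A .
$$
By the choice of $i_0$, the total is at most $C\bigl(|U|^{(n-1)/n}p^{1/n}+\A\bigr)$, whatever the value of $I$.

\medskip\noindent
\emph{Step 3: the leaves.}
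Fix a Morse function $h$ on $M$. By \eqref{eq:morse} there is $\delta>0$ such that the level sets of $h$ have area at most $\A/p$ in every set $\overline U\cap B(y,2\delta)$. Cover $\overline U$ by balls $B(y_1,\delta),\dots,B(y_J,\delta)$.

By \eqref{eq:sume} and \eqref{eq:active}, the volumes of the pieces produced at stage $I$ tend to zero uniformly as $I\to\infty$. We choose $I$ so that each such piece $V$ satisfies $J|V|/\delta\le\A/p$. For each $V$, the coarea formula then provides $\rho\in(\delta,2\delta)$ with
$$
\sum_{\nu=1}^J\HH\bigl(V\cap\{d(\cdot,y_\nu)=\rho\}\bigr)\le\frac\A p .
$$
We decompose $V$ into the sets $V\cap B(y_\nu,\rho)\setminus\bigcup_{\mu<\nu}\overline B(y_\mu,\rho)$, and these are the leaves of the tree. For $p$ leaves, the new walls add at most $\A$ to the total found in Step 2. Lemma \ref{lem:tree}, with $h_V=h$ and $w'=\A/p$, gives the required family. \qed

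\subsection{The asymptotic formula}

For every domain $\Omega_0$ we have $\omega_p(M)\ge\omega_p(\Omega_0)$. We apply Theorem \ref{thm:LMN} to $\Omega_0$ and let $\Omega_0$ exhaust $M$. This gives
$$
\liminf_{p\to\infty}p^{-1/n}\omega_p(M)\ge\alpha_n|M|^{(n-1)/n}.
$$

For the opposite inequality we glue two families, in the spirit of \cite[Section 4]{LMN} and \cite{De}. Fix $\Omega_0$ and $p$, and let $\Omega$ be any domain containing $\Omega_0$ in its interior. Choose a $p$-sweepout $\{E_a\}_{a\in\tilde X}$ of $\Omega_0$ with perimeters at most $\omega_p(\Omega_0)+1$.

The restriction from $H^p(X;\Z_2)$ to the cohomology of the $p$-skeleton is injective, so we may assume that $\dim X\le p$. Since $\Sp^p$ is $(p-1)$-connected, extension over the cells then yields a continuous map $b:\tilde X\to\Sp^p$ with $b(-a)=-b(a)$.

Let $\{E'_b\}$ be the odd family on $U:=\mathring\Omega\setminus\Omega_0$ given by Theorem \ref{thm:odd} (if $U$ is empty, take $E'_b=\emptyset$). For every open set $O\subset\mathring\Omega$,
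$$
P\bigl(E_a\cup E'_{b(a)};O\bigr)\le P(E_a;O\cap\mathring\Omega_0)+\HH(O\cap\partial\Omega_0)+P(E'_{b(a)};O\cap U).
$$
So the sets $E_a\cup E'_{b(a)}$ form a $p$-sweepout of $\Omega$. The resulting bound does not depend on $\Omega$, and we obtain
$$
\omega_p(M)\le\omega_p(\Omega_0)+1+\HH(\partial\Omega_0)+C|M\setminus\Omega_0|^{(n-1)/n}p^{1/n}+C\A(\ell).
$$
By Theorem \ref{thm:LMN},
$$
\limsup_{p\to\infty}p^{-1/n}\omega_p(M)\le\alpha_n|\Omega_0|^{(n-1)/n}+C|M\setminus\Omega_0|^{(n-1)/n}.
$$
As $|M|<\infty$, the last term tends to zero when $\Omega_0$ exhausts $M$. This proves \eqref{eq:weyl} and completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

The manifold will be a chain of rescaled expanders, as in \cite{PS}, with the curvature concentrated near a set of codimension two. The constants in this section do not depend on $j$ or on $\delta$.

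Identifying the opposite sides of a large regular octagon gives a flat surface $\Sigma$ of genus two with one cone point. In polar coordinates around that point the metric is $d\rho^2+9\rho^2d\vartheta^2$ for $\rho\le2$. Fix a smooth function $\varphi:[0,\infty)\to[1,3]$, equal to $1$ near $0$ and to $3$ on $[1,\infty)$. For $0<\delta\le1$, replace the metric near the cone point by
$$
d\rho^2+\varphi(\rho/\delta)^2\rho^2\,d\vartheta^2 .
$$
Let $g_\delta$ be the product metric on $N:=\Sigma\times\mathbb T^{n-2}$, where the torus is flat. We still write $\rho$ for the distance to the cone point in the first factor. The metrics $g_\delta$ are smooth and mutually $3$-bi-Lipschitz. The curvature of $g_\delta$ is bounded by $C\delta^{-2}$ and vanishes where $\rho\ge\delta$.

The group $\pi_1(N)$ surjects onto the free group of rank two, and hence onto the groups ${\rm SL}_2(\Z/m\Z)$. By Selberg's theorem, their Cayley graphs for the standard generators are expanders. By Brooks' comparison between coverings and graphs \cite{Br}, the corresponding connected covers $N_j\to N$, of degrees $D_j\to\infty$, have Cheeger constants bounded below. By the bi-Lipschitz equivalence, the bound is uniform in $\delta$.

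Set $\lambda_j:=D_j^{-1/(n-1)}$. Passing to a subsequence, we assume that $\lambda_j$ decreases and that $\lambda_j\le2^{-j}$. We give $N_j$ the lift of the metric $\lambda_j^2g_{\delta_j}$, where $\delta_j:=\lambda_j^j$. Then:
\begin{enumerate}
\item[(a)] $c\lambda_j\le|N_j|\le C\lambda_j$;
\item[(b)] $P(E;N_j)\ge c_1>0$ whenever $\frac14|N_j|\le|E|\le\frac12|N_j|$;
\item[(c)] the lift of a fixed Morse function on $N$ has level sets of area at most $CD_j\lambda_j^{n-1}=C$;
\item[(d)] the function $\ell_j:=\lambda_j\max\{\delta_j,\min\{\rho,1\}\}$ is $1$-Lipschitz, $\kappa\le C\ell_j^{-2}$, and for $0<s<1$
$$
\int_{N_j}\ell_j^{-s}\le C\lambda_j^{1-s},\qquad\int_{N_j}\kappa^s\le C\lambda_j^{1-2s}\delta_j^{2-2s}.
$$
\end{enumerate}
In (d) we used that $\rho^{-1}$ is integrable on $N$ and that $\{\rho\le\delta\}\subset N$ has volume at most $C\delta^2$.

Fix two distinct points of $N$ with $\rho>1$ which are not critical for the Morse function, and let $x_j^-,x_j^+\in N_j$ lie above them. Put $\e_j:=c_2\lambda_{j+1}$, with $c_2>0$ small. For each $j\ge1$, remove the flat balls of radius $\e_j$ around $x_j^+$ and $x_{j+1}^-$, and join the two spheres smoothly by a rotationally symmetric tube $T_j$. The tube consists of a round cylinder of length $1$ and radius $\e_j/2$, and of two copies of a fixed transition piece, scaled by $\e_j$.

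Let $M$ be the resulting manifold, and let $N_j'\subset M$ be the open set that is left of $N_j$. Since each tube has length at least $1$, $M$ is complete. By (a) and $|T_j|\le C\e_j^{n-1}$, it has finite volume.

\medskip

We check the curvature conditions. Define $\tilde\ell:=\e_j$ on $T_j$, and
$$
\tilde\ell:=\min\bigl\{\ell_j,\ d_{N_j}(\cdot,x_j^-),\ d_{N_j}(\cdot,x_j^+)\bigr\}\qquad\text{on }N_j',
$$
where $x_1^-$ is omitted. For $c_2$ small, this function is continuous across the spheres, so it is $1$-Lipschitz. Also $\kappa\le C\tilde\ell^{-2}$. Thus a small multiple $\ell$ of $\tilde\ell$ is a scale function with $\kappa\le\ell^{-2}$.

Fix $s\in(0,1)$. The balls of radius $c\lambda_j$ around $x_j^\pm$ are Euclidean, so $\int_{N_j}d(\cdot,x_j^\pm)^{-s}\le C\lambda_j^{1-s}$. On $T_j$ the function $\kappa$ vanishes outside the transition pieces. Using (d), we get
$$
\int_M\bigl(\ell^{-s}+\kappa^s\bigr)\le C\sum_j\Bigl(\lambda_j^{1-s}+\e_j^{n-1-s}+\lambda_j^{1-2s+j(2-2s)}+\e_j^{n-2s}\Bigr)<\infty .
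$$

We turn to the widths. Let $\Omega$ be a domain containing $N_1',\dots,N_p'$, and let $\{E_a\}$ be a $p$-sweepout of $\Omega$. The map
$$
\tilde X\ni a\longmapsto\Bigl(|E_a\cap N_j'|-\tfrac12|N_j'|\Bigr)_{j=1}^p\in\mathbb R^p
$$
is continuous and odd. It has a zero: otherwise the double cover would be induced from $\Sp^{p-1}\to\mathbb{RP}^{p-1}$, and the $p$-th power of its class would vanish.

At a zero, we regard $E_a\cap N_j'$ as a subset of $N_j$. For $c_2$ small, the removed balls contain less than half of the volume of $N_j$, and their boundaries have total area less than $c_1/2$. Then (b) gives $P(E_a;N_j')\ge c_1/2$ for $j=1,\dots,p$. Hence $\omega_p(M)\ge c_1p/2$.

Conversely, the interior of any domain is decomposed by its intersections with the sets $N_j'$ and with the open tubes. The wall has area at most $C\sum_j\e_j^{n-1}\le C$. On $N_j'$ we use the function from (c), and on $T_j$ the axial coordinate, each extended slightly across the boundary spheres. Their level sets have area at most $C$. Lemma \ref{lem:tree} gives $\omega_p(M)\le C+Cp$, and the proof is complete. \qed

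\end{document}
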